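\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\An}{\mathbb A}
\newcommand{\V}{\mathbf V}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\sn}{\mathsf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Boundary higher equations of motion]{Higher equations of motion for boundary Liouville theory from a single Ward identity}
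\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the level two higher equations of motion for the correlation functions of boundary Liouville conformal field theory, in the form stated by Cercl\'e. It rests on one exact Ward identity for a smoothly truncated potential. It covers the weight $-\frac2\gamma$ for all $\gamma\in(0,2)$ and the weight $-\frac\gamma2$ for $\gamma<\sqrt2$.

For the weight $-\frac\gamma2$ and $\gamma>\sqrt2$, the right-hand side was asserted to vanish. This is false. We give a counterexample, and we derive the correct equation from the same Ward identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}
Liouville conformal field theory on the upper half-plane $\H$ depends on a coupling constant $\gamma\in(0,2)$, a bulk cosmological constant $\mu>0$, and a piecewise constant function $\mu_\partial$ on $\R$ with $\Re\mu_\partial\ge0$. Its correlation functions were constructed by Huang, Rhodes and Vargas \cite{HRV}. We set
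\[
Q=\frac\gamma2+\frac2\gamma,\qquad \Delta_\alpha=\frac\alpha2\Big(Q-\frac\alpha2\Big),\qquad b=\frac{\gamma^2}4,\qquad\omega=\frac4{\gamma^2}.
\]
Let $\V=\prod_{k=1}^NV_{\alpha_k}(z_k)\prod_{l=1}^MV_{\beta_l}(s_l)$, with $z_k\in\H$ and $s_l\in\R$. We add a \emph{degenerate} field $V_\beta(t)$, where $t\in\R$ and $\beta\in\{-\frac2\gamma,-\frac\gamma2\}$. The function $\mu_\partial$ may jump at the $s_l$ and at $t$. Its values to the left and right of $t$ are $\mu_L$ and $\mu_R$.

Let $(\alpha_k,z_k)_{1\le k\le 2N+M}$ be the list made of the $(\alpha_k,z_k)$, the $(\alpha_k,\bar z_k)$ and the $(\beta_l,s_l)$. The operator of Belavin, Polyakov and Zamolodchikov (BPZ) \cite{BPZ} is
\[
\D=\frac1{\beta^2}\partial_t^2+\sum_{k=1}^{2N+M}\Big(\frac{\partial_{z_k}}{t-z_k}+\frac{\Delta_{\alpha_k}}{(t-z_k)^2}\Big).
\]
Belavin and Belavin \cite{BB} predicted that $\D\ps{V_\beta(t)\V}$ is a multiple of a correlation function in which $V_\beta$ is replaced by a field of dimension $\Delta_\beta+2$. Such identities are called \emph{higher equations of motion}. When the multiple is zero they reduce to the BPZ equations, from which the structure constants were computed in \cite{ARSZ}.

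\subsection{Probabilistic approaches}
On the sphere, the BPZ equations were proved by Kupiainen, Rhodes and Vargas \cite{KRV}. For a boundary degenerate field they were proved by Ang \cite{Ang}, using the quantum zipper, under the relation between $\mu_L$ and $\mu_R$ proposed in \cite{FZZ}. Baverez and Wu \cite{BW} obtained higher equations of motion for states, as residues of the Poisson operator. Ward identities have also been derived from Segal's amplitudes: see \cite{WX} for bulk degenerate fields and \cite{GRW} for the boundary bootstrap.

The work closest to ours is that of Cercl\'e \cite[Theorem 1.3]{Cer}, who treats correlation functions with arbitrary $\mu_L,\mu_R$. His proof constructs three descendant fields by subtracting divergent terms. It relies on fusion estimates, on integrals with up to four additional vertex operators, and on analytic continuation in the weights.

\subsection{Main results and method of proof}
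Put $\mathbf s=\sum_{k\le N}\alpha_k+\frac12\sum_l\beta_l+\frac\beta2-Q$. We call the weights \emph{admissible} if they are all smaller than $Q$ and
\begin{equation}\label{eq:adm}
-\mathbf s<\min\Big(\gamma,\ \frac2\gamma,\ \min_{k\le N}2(Q-\alpha_k),\ \min_l(Q-\beta_l)\Big),\qquad \mathbf s\notin\Big\{0,-\frac\gamma2\Big\}.
\end{equation}
This includes the whole set $\mathcal A_{N,M+1}$ of \cite{Cer}, apart from the two poles in $\mathbf s$, where the correlation function is undefined. All differential equations below hold in the sense of distributions on the space of distinct insertion points.

\subsubsection{Higher equations of motion}
Our first result consists of the first two cases of \cite[Theorem 1.3]{Cer}.

\begin{theorem}\label{thm:main}
Assume that the weights are admissible.
\begin{enumerate}
\item For every $\gamma\in(0,2)$,
\[
\D\ps{V_{-\frac2\gamma}(t)\V}=(1-b)(\mu_L+\mu_R)\ps{V_{\gamma-\frac2\gamma}(t)\V}.
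\]
\item For $\gamma<\sqrt2$,
\[
\D\ps{V_{-\frac\gamma2}(t)\V}=\big(\mu_L^2+\mu_R^2-2\mu_L\mu_R\cos\pi b-\mu\sin\pi b\big)\frac{\Gamma(b)\Gamma(1-2b)}{\Gamma(1-b)}\ps{V_{\frac{3\gamma}2}(t)\V}.
\]
\end{enumerate}
\end{theorem}

\subsubsection{The case $\gamma>\sqrt2$}
The third and last case of \cite[Theorem 1.3]{Cer} states that $\D\ps{V_{-\gamma/2}(t)\V}=0$ for $\gamma>\sqrt2$, whatever $\mu_L$ and $\mu_R$ are. We do not prove this, because it is not true.

\begin{proposition}\label{prop:counter}
Let $\gamma\in(\sqrt2,2)$, $\mu_\partial=0$ and $\frac{3\gamma}4<\alpha<Q-\frac\gamma4$. The weights $(\frac\alpha2,\frac\alpha2,-\frac\gamma2)$ belong to $\mathcal A_{2,1}$, and the distribution $\D\ps{V_{-\frac\gamma2}(t)V_{\frac\alpha2}(z_1)V_{\frac\alpha2}(z_2)}$ is not zero.
\end{proposition}

The proof, in Subsection~\ref{sec:counter}, uses only M\"obius covariance and a continuity argument. Remark~\ref{rem:gap} locates the faulty estimate in \cite{Cer}. The correct equation is as follows.

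\begin{theorem}\label{thm:dual}
Let $\gamma\in(\sqrt2,2)$ and assume that the weights are admissible. Put $\mu_*=\sqrt{\mu/\sin\pi b}$, and write $\mu_L=\mu_*\cos\vartheta_L$, $\mu_R=\mu_*\cos\vartheta_R$ with $|\Re\vartheta_L|,|\Re\vartheta_R|\le\frac\pi2$. Then
\[
\D\ps{V_{-\frac\gamma2}(t)\V}=\frac{\Gamma(2-\omega)}\pi\Big(\frac{\pi\mu_*}{\Gamma(1-b)}\Big)^{\omega}\big(\cos\omega\vartheta_L+\cos\omega\vartheta_R\big)\ps{V_{\frac4\gamma-\frac\gamma2}(t)\V}.
\]
\end{theorem}

This is the image of Theorem~\ref{thm:main}(1) under the duality $\frac\gamma2\leftrightarrow\frac2\gamma$ of \cite{FZZ}. The new weight is $2Q-\frac{3\gamma}2$, the reflection of the one in Theorem~\ref{thm:main}(2). Baverez and Wu also assert a vanishing for $\gamma>\sqrt2$, at the level of states, and they ask whether some model produces the reflected field \cite[Theorem 1.2 and Open question 3]{BW}. We only consider correlation functions. As in \cite{Cer}, the case $\beta=-\frac\gamma2$, $\gamma=\sqrt2$ is not treated.

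\subsubsection{BPZ equations}
The consequence drawn in \cite{Cer}, first proved in \cite{Ang}, remains valid.

\begin{corollary}
In the setting of either theorem, suppose that $\mu_L=\mu_*\cos\vartheta_L$ and $\mu_R=\mu_*\cos\vartheta_R$ for complex numbers with $\vartheta_L-\vartheta_R=\pm\frac{\pi\gamma\beta}2$. Then $\D\ps{V_\beta(t)\V}=0$.
\end{corollary}
\begin{proof}
The two constants of Theorem~\ref{thm:main} vanish by elementary trigonometry. For Theorem~\ref{thm:dual}, shift both angles by a multiple of $2\pi$ so that $|\Re\vartheta_L|\le\frac\pi2$. Since $\pi b<\pi$ and $\Re\mu_R\geq0$, we also have $|\Re\vartheta_R|\le\frac\pi2$. Finally $\omega\vartheta_L-\omega\vartheta_R=\pm\pi$.
\end{proof}

\subsubsection{Method of proof}
Both sides of each equation are holomorphic in the boundary cosmological constants, so we may take these positive. All integrands are then controlled by powers of one random variable, and no fusion estimates are needed.

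We switch off the potential smoothly in a half-disc of radius $\eps$ that \emph{moves with} $t$. The truncated correlation function satisfies an exact identity (Proposition~\ref{prop:ward}). Its right-hand side consists of a single integral, a double integral, and the derivative of a term that tends to zero. Nothing diverges, so no descendant fields or counterterms appear. Theorem~\ref{thm:main} follows by rescaling the two integrals, and its proof is contained in Sections~\ref{sec:def}--\ref{sec:hem}.

For $\gamma>\sqrt2$, the half-disc carries a mass of order one with probability of order $\eps^2$. This rare event compensates the two derivatives in $\D$. Section~\ref{sec:dual} computes its contribution.

Several ingredients are borrowed. Differentiating by Girsanov's theorem and symmetrizing double integrals come from \cite{KRV,Cer}. The algebra of Lemma~\ref{lem:free} is classical and also underlies the coupling in \cite{She}. The beta integrals of Section~\ref{sec:hem} appear in \cite{Cer,BW}. Section~\ref{sec:dual} uses the localization method of Rhodes and Vargas \cite{RVtail}, which Huang and Liu \cite{HL} applied to the bulk measure near the boundary. The role of quantum disks for $\gamma>\sqrt2$ is already visible in \cite{Ang}. Theorem~\ref{thm:dual} uses the known area law of the quantum disk, whose proof relies on the mating of trees. Theorem~\ref{thm:main} and Proposition~\ref{prop:counter} do not.

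\section{The correlation functions}\label{sec:def}

\subsection{Definition}
Let $|x|_+=\max(1,|x|)$, and let $X$ be the Gaussian free field on $\overline\H$ with covariance
\[
G(x,y)=-\ln|x-y|-\ln|x-\bar y|+2\ln|x|_++2\ln|y|_+ .
\]
Its chaos measures on $\H$ and on $\R$ are given by the Wick exponentials
\[
\sA(dx)=|x-\bar x|^{-2b}|x|_+^{4b-4}:\!e^{\gamma X(x)}\!:|dx|^2,\qquad \sL(dx)=|x|_+^{-2}:\!e^{\frac\gamma2X(x)}\!:dx.
\]
Put $(\alpha_0,z_0)=(\beta,t)$ and $q=2\mathbf s/\gamma$, and define
\[
P=\prod_{0\le k<l}|z_k-z_l|^{-\frac{\alpha_k\alpha_l}2},\qquad w(x)=\prod_{k\ge0}\Big(\frac{|x|_+}{|x-z_k|}\Big)^{\frac{\gamma\alpha_k}2},\qquad \M=\mu w^2\sA+\mu_\partial w\sL .
\]
The integral over the zero mode $c$, written in the variable $u=e^{\gamma c/2}$, is
\[
\Psi_q(a,\ell)=\frac2\gamma\int_0^\infty u^{q-1}\big(e^{-au^2-\ell u}-\one_{q<0}+\ell u\one_{q<-1}\big)du .
\]
It satisfies $\Psi_q(\lambda^2a,\lambda\ell)=\lambda^{-q}\Psi_q(a,\ell)$, and
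\begin{equation}\label{eq:psi}
\partial_a\Psi_q=-\Psi_{q+2},\qquad\partial_\ell\Psi_q=-\Psi_{q+1},\qquad|\Psi_q(a,\ell)|\le C(\sqrt a+\ell)^{-q}\quad(a,\ell\ge0).
\end{equation}
For a measure $m$ on $\overline\H$, write $\Psi_q[m]=\Psi_q(m(\H),m(\R))$. The correlation function is
\[
\ps{V_\beta(t)\V}=P\,\E\Psi_q[\M].
\]
This is the usual normalization, in which the computations of \cite{Cer} are carried out. For positive $\mu_\partial$, we define the \emph{size} of a set $E$ by
\[
S(E)=\M(E\cap\H)^{1/2}+\M(E\cap\R),\qquad S=S(\overline\H).
\]

We use the following standard facts.
\begin{enumerate}
\item[(F1)] The $\sA$-mass of a closed ball in $\H$ and the $\sL$-mass of a bounded interval have finite moments of every real order $p<\omega$. The same holds uniformly for the chaos of the mollified field. The latter converges to $\sA$ and $\sL$ in probability, weakly on compact subsets of $\H$ and of $\R$. The limits have no atoms \cite{RVrev,Ber}.
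\item[(F2)] If $0<p<\min\big(\omega,\min_{k\le N}\frac4\gamma(Q-\alpha_k),\min_l\frac2\gamma(Q-\beta_l)\big)$, then $\E S^p$ is bounded locally uniformly in the insertion points. These are the extended Seiberg bounds \cite{HRV,Hua}. In particular $\E S^{-q}<\infty$ for admissible weights.
\item[(F3)] Correlation functions are M\"obius covariant, with dimensions $2\Delta_{\alpha_k}$ in the bulk and $\Delta_{\beta_l}$ on the boundary \cite[Theorem 3.5]{HRV}. This is a property of the measure on fields \cite{AHS}, so it holds for all admissible weights.
\end{enumerate}

\subsection{Reductions and notation}
For $\Re\ell\ge0$, we have $|\Psi_q(a,\ell)|\le Ca^{-q/2}$ if $q>0$, and $|\Psi_q(a,\ell)|\le C(\sqrt a+|\ell|)^{-q}$ if $q<0$. Pair either side of Theorem~\ref{thm:main} or~\ref{thm:dual} with a test function. By (F1) and (F2), the result is holomorphic in each value of $\mu_\partial$ on the open right half-plane, and continuous on its closure. \emph{We may therefore assume that $\mu_\partial$ takes values in $(0,\mu_*)$.}

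The statements are local and invariant under translations, so we assume $|t|<1$. We work near a fixed configuration, and all bounds are uniform near it. Fix a closed ball $U\subset\H$ away from the insertions. Let $B_r=\{x\in\overline\H:|x-t|\le r\}$. Choose $r_0$ so that $B_{4r_0}$ lies in the unit disc and avoids $U$ and the other insertions. Also fix $p_0$ with
\[
\max(1,-q)<p_0<\min(2,\omega).
\]

A \emph{cutoff} is a function $f:\overline\H\to[0,1]$ equal to $1$ on $U$. We write $S^f(E)$ and $S^f$ for the sizes associated with $f\M$. The letter $Y$ denotes any variable of the form $C(1+\sA(U)^{-k})$. It has all moments, and $(S^f)^{-p}\le Y$ for each $p\geq0$, uniformly in $f$.

Let $[x]=\{x,\bar x\}$ and let $n_x$ be its cardinality. Let $\nu$ be the measure $\mu|dx|^2$ on $\H$ plus the measure $\mu_\partial dx$ on $\R$. Given a cutoff $f$, put
\[
\rho_0=P\,\E\Psi_q[f\M].
\]
Let $\rho_1(x)=P_1(x)R_1(x)$ and $\rho_2(x,y)=P_2(x,y)R_2(x,y)$ be the same quantity with one or two additional insertions of weight $\gamma$. Here $P_j$ is the prefactor and $R_j$ the expectation. An insertion at $x$ raises $q$ by $n_x$. Girsanov's theorem gives
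\begin{equation}\label{eq:gir}
\begin{aligned}
\rho_1(x)\,\nu(dx)&=P\,\E\big[\Psi_{q+n_x}[f\M]\,\M(dx)\big],\\
\rho_2(x,y)\,\nu(dx)\nu(dy)&=P\,\E\big[\Psi_{q+n_x+n_y}[f\M]\,\M(dx)\M(dy)\big].
\end{aligned}
\end{equation}
The powers of $|x|_+$ and $|y|_+$ cancel here by the homogeneity of $\Psi$.

\subsection{Scaling estimates}
Let $X_r(t)$ be the average of $X$ over the semicircle of radius $r\le 2r_0$ around $t$. It has variance $2\ln\frac1r$. On the unit half-disc, the field $X(t+r\,\cdot)-X_r(t)$ is independent of $X_r(t)$ and has the law of $X$. Hence, for a weight $|x-t|^{-\gamma\alpha/2}$, the sizes of subsets of $B_r$ are the corresponding sizes at scale one multiplied by the independent factor
\begin{equation}\label{eq:scale}
\lambda_r=r^{\frac\gamma2(Q-\alpha)}e^{\frac\gamma2X_r(t)},\qquad \E\lambda_r^p=r^{\zeta_\alpha(p)},\qquad\zeta_\alpha(p)=\tfrac\gamma2(Q-\alpha)p-bp^2 .
\end{equation}
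We have $\zeta_\beta(p)>p$ for $0<p<\min(2,\omega)$, and
\[
\zeta_{-2/\gamma}(p)-2=(p-1)(2-bp),\qquad\zeta_{-\gamma/2}(p)-2=(p-2)(1-bp).
\]

\begin{lemma}\label{lem:mom}
There is $\kappa>0$ such that the following bounds hold for $\eps\le r\le r_0$.
\begin{enumerate}
\item $\E\big[S(B_{2\eps})\sup_f(S^f)^{-q-1}\big]\le C\eps^{1+\kappa}$, where $f$ ranges over all cutoffs.
\item $\E\big[Y S(B_{2\eps})S(B_{2r})^{p-1}\big]\le C\eps^{1+\kappa}r$. Here $p=p_0$ if $\beta=-\frac2\gamma$, and $p$ is some number in $(2,3)$ if $\beta=-\frac\gamma2$ and $\gamma<\sqrt2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a'$ for the exponent conjugate to $a$. By \eqref{eq:scale}, $\|S(B_{2\eps})\|_{p_0}\le C\eps^{\zeta_\beta(p_0)/p_0}$. The supremum in (1) is at most $Y$ if $q\ge-1$. Otherwise it is $S^{-q-1}$, and $(-q-1)p_0'\le-q$. So (1) follows from H\"older's inequality.

For (2), we need exponents such that
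\[
1<a<\min(2,\omega),\qquad(p-1)a'<\omega,\qquad\zeta_\beta(p)>2 .
\]
In the first case take $a=p=p_0$. In the second, $\omega>2$, so we may take $a<2<p$ both close to $2$. Apply \eqref{eq:scale} in $B_{2r}$, and then H\"older's inequality at scale one:
\[
\E\big[S(B_{2\eps})S(B_{2r})^{p-1}\big]\le Cr^{\zeta_\beta(p)}(\eps/r)^{\zeta_\beta(a)/a}\le Cr^{2+\kappa}(\eps/r)^{1+\kappa}.
\]
All conditions on the exponents are strict. So the same argument bounds the $L^{1+\eta}$ norm for small $\eta$, with a smaller $\kappa$. This allows us to insert $Y$.
\end{proof}

In the next lemma, $\beta^*$ is the weight on the right-hand side of Theorem~\ref{thm:main}. We write $\ps{V_{\beta^*}(t)\V}=P^*R^*$, where $P^*$ is the prefactor.

\begin{lemma}\label{lem:merge}
Use cutoffs equal to $1$ outside $B_{2\eps}$. Add one or two insertions of weight $\gamma$ at points $t+\eps\xi_i$, with the $\xi_i$ fixed, distinct and non-zero. Let $n=\sum n_{\xi_i}$. Assume that $n=1$ in case (1) of Theorem~\ref{thm:main}, and $n=2$ in case (2). Then $R_j\to R^*$ as $\eps\to0$. Moreover $R_j$ is bounded, uniformly over $|\xi_1|\le2$ in case (1), and over all positions in $B_{2r_0}$ in case (2).
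\end{lemma}
\begin{proof}
Note that $\beta^*=\beta+n\gamma<Q$. Fix $K\ge2\max(1,|\xi_i|)$. Outside $B_{K\eps}$, the weight converges pointwise to the weight $w^*$ of the limiting correlation function, and it is at most $Cw^*$. The size of $B_{K\eps}$ is at most $C\lambda_{K\eps}\hat S$. Here $\lambda$ is given by \eqref{eq:scale} with $\alpha=\beta^*$, and $\hat S$ is an independent finite variable whose law does not depend on $\eps$. This size tends to $0$ in probability. Hence the two total masses converge in probability.

If $q+n>0$, then $|\Psi_{q+n}|\le Y$ and we are done. Otherwise we are in case (1), with $0<-q-1<\omega-1$. By (F2), $\hat S$ has moments of every order $p<\omega-1$, uniformly in $|\xi_1|\le2$. For these $p$ we have $\zeta_{\beta^*}(p)=(2-b-bp)p>0$. So the total size is bounded in $L^p$ for some $p>-q-1$, and $\Psi_{q+1}$ is uniformly integrable by \eqref{eq:psi}.
\end{proof}

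\section{The Ward identity}\label{sec:ward}

\subsection{The free field}
Set
\[
v(x)=\frac1{t-x},\qquad\sigma(x)=\sum_{x'\in[x]}v(x'),\qquad\Sigma=\sum_{k\ge1}\alpha_kv(z_k),\qquad\delta=\sum_{k\ge1}v(z_k)\partial_{z_k}.
\]
We also view $v$ as a vector field on $\H$ and on $\R$. All the algebra comes from
\begin{equation}\label{eq:v}
\frac{v(x)-v(y)}{x-y}=v(x)v(y).
\end{equation}

\begin{lemma}\label{lem:free}
We have $\D P=0$ and $\D P_1=-\operatorname{div}_x(vP_1)$. Moreover
\[
\D':=P^{-1}\circ\D\circ P=\beta^{-2}\partial_t^2-\beta^{-1}\Sigma\,\partial_t+\delta .
\]
\end{lemma}
\begin{proof}
Write $v_k=v(z_k)$. From $\partial_t\ln P=-\frac\beta2\Sigma$ and \eqref{eq:v},
\[
\frac{\partial_t^2P}{\beta^2P}=\frac{\Sigma^2}4+\sum_k\frac{\alpha_k}{2\beta}v_k^2,\qquad\frac{\delta P}P=-\frac{\Sigma^2}4+\sum_k\Big(\frac{\alpha_k\beta}2+\frac{\alpha_k^2}4\Big)v_k^2 .
\]
Since $\beta+\beta^{-1}=-Q$, these add up to $-\sum_k\Delta_{\alpha_k}v_k^2$. So $\D P=0$, and the formula for $\D'$ follows. For $P_1$, apply this identity to the list enlarged by the points of $[x]$, and use $\Delta_\gamma=1$ and $v'=v^2$.
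\end{proof}

\subsection{The truncated potential}
Fix a smooth non-decreasing function $\theta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We require $\theta'\le C_\kappa\theta^{1-\kappa}$ for every $\kappa\in(0,1)$, which holds if $\theta(r)=e^{-1/(r-1)}$ just to the right of $1$. For $\eps\le r_0$, define the cutoff
\[
\chi(x)=\theta(|x-t|/\eps)^{n_x}.
\]
Let $\An_r=\{x\in\overline\H:r\le|x-t|\le2r\}$. In the bulk, $|\nabla\chi|\le C\eps^{-1}\chi^{1/2}\one_{\An_\eps}$. By the Cauchy--Schwarz inequality, for $n\in\{1,2\}$,
\begin{equation}\label{eq:cs}
\int_{\{n_x=n\}}|\nabla\chi|\,d\M\le C\eps^{-1}S(\An_\eps)\,S^\chi(\An_\eps)^{n-1}.
\end{equation}
Below, $\partial_1$ denotes the derivative in the direction of the real axis.

\begin{proposition}\label{prop:ward}
For the cutoff $\chi$, we have in the sense of distributions
\begin{equation}\label{eq:ward}
\D\rho_0=\Big(\frac1{\beta^2}\partial_t-\frac\Sigma{2\beta}\Big)J+I_1+I_2,
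\end{equation}
where
\begin{gather*}
J=\int\partial_1\chi\,\rho_1\,d\nu,\qquad I_1=-\int\Big(v\cdot\nabla\chi+\frac\gamma{2\beta}\sigma\,\partial_1\chi\Big)\rho_1\,d\nu,\\
I_2=\frac\gamma{2\beta}\iint\partial_1\chi(x)\,\sigma(y)\chi(y)\,\rho_2(x,y)\,\nu(dx)\nu(dy).
\end{gather*}
\end{proposition}

\begin{proof}
We first work in a smooth model. Extend $X$ evenly to the plane, and convolve it with a smooth radial probability density supported in the disc of radius $\eta$. The covariance becomes
\[
-k_\eta(x-y)-k_\eta(x-\bar y)+2h_\eta(x)+2h_\eta(y).
\]
Here $h_\eta$ is the mollification of $\ln|\cdot|_+$. The function $k_\eta$ is smooth and radial, equals $\ln|x|$ for $|x|\ge2\eta$, and satisfies $|\nabla k_\eta(x)|\le1/|x|$. Define $\M$ using this field, with $e^{h_\eta}$ in place of $|\cdot|_+$. Then \eqref{eq:gir} still holds, provided $\ln|x-y|$ is replaced by $k_\eta(x-y)$ whenever $x$ and $y$ are distinct points among the additional insertions and the integration variable. In particular $P$ and $P_1$ are unchanged, and
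\[
\frac{P_2(x,y)P}{P_1(x)P_1(y)}=e^{H(x,y)},\qquad H(x,y)=-2b\sum_{x'\in[x],\,y'\in[y]}k_\eta(x'-y').
\]
We use the cutoff $f=\chi^\tau g_j$. Here $\chi^\tau$ is $\chi$ centred at a separate point $\tau$, with $|t-\tau|<\eps$, and for large $j$
\[
g_j(x)=\theta(j/|x|)\,\theta(j\Im x)^{n_x-1}\prod_{k\ge1}\theta(j|x-z_k|).
\]
The two parts of $f$ have compact support in $\H$ and in $\R$, away from the insertions. So every quantity in Steps 1 and 2 is smooth.

\smallskip
\emph{Step 1: fixed centre.} On the support of $f$, the measure $\M(dx)$ depends on the insertion points only through the factor $P_1(x)/P$. The logarithmic derivative of this factor in $t$ is $-\frac{\gamma\beta}2\sigma(x)$. The operator $\D'$ has no term of order zero. So the chain rule, \eqref{eq:psi} and \eqref{eq:gir} give
\[
\D\rho_0=-\int\D(fP_1)R_1\,d\nu+b\iint\sigma(x)\sigma(y)f(x)f(y)\rho_2\,d\nu d\nu .
\]
By Lemma~\ref{lem:free}, $\D(fP_1)=P_1\delta f-f\operatorname{div}(vP_1)$. Integrate the divergence by parts, using
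\[
P_1\nabla R_1(x)=-\int\nabla_xH(x,y)f(y)\rho_2(x,y)\,\nu(dy).
\]
After symmetrizing in $x$ and $y$, we obtain
\begin{equation}\label{eq:fixed}
\D\rho_0=-\int(v\cdot\nabla f+\delta f)\rho_1\,d\nu+\iint E_\eta(x,y)f(x)f(y)\rho_2\,d\nu d\nu,
\end{equation}
where
\[
E_\eta=b\,\sigma(x)\sigma(y)-b\sum_{x'\in[x],\,y'\in[y]}\big(v(x')-v(y')\big)\cdot\nabla k_\eta(x'-y').
\]
This kernel is bounded on the support of $f$, uniformly in $\eta$. By \eqref{eq:v}, it vanishes when $|x-y|\ge2\eta$.

\smallskip
\emph{Step 2: moving centre.} Write $\rho_0=F(t,\tau)$. Then
\[
\frac{d^2}{dt^2}F(t,t)=\partial_t^2F+\partial_t\partial_\tau F+\frac d{dt}\big[(\partial_\tau F)(t,t)\big].
\]
We have $\partial_\tau F=\int g_j\,\partial_1\chi^\tau\rho_1\,d\nu$, and
\[
\partial_t\rho_1(x)=-\frac\beta2\big(\Sigma+\gamma\sigma(x)\big)\rho_1(x)+\frac{\gamma\beta}2\int\sigma(y)f(y)\rho_2(x,y)\,\nu(dy).
\]
Combining these with \eqref{eq:fixed} gives \eqref{eq:ward}, with $\nu$ replaced by $g_j\nu$ in $J,I_1,I_2$, and with two extra terms. One is the integral of $E_\eta$. The other is
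\[
\mathcal E_j=-\int\chi\,(v\cdot\nabla g_j+\delta g_j)\,\rho_1\,d\nu .
\]

\smallskip
\emph{Step 3: removing the regularization.} Use \eqref{eq:gir} to write each term as an expectation, and let $\eta\to0$. By \eqref{eq:psi}, every random variable involved is at most
\[
Y\big(1+\M(\operatorname{supp}f)\big)^{\max(1,-q)},
\]
computed with the mollified field. Since $\max(1,-q)<\omega$, (F1) gives uniform integrability. So all terms converge. The integral of $E_\eta$ tends to $0$, because $\M\otimes\M$ does not charge the diagonal.

Now let $j\to\infty$. The term $\rho_0$ converges by dominated convergence, with dominating variable $Y$ or $CS^{-q}$. The bound \eqref{eq:cs} also holds for $g_j\M$. So the variables defining $J,I_1,I_2$ are at most $C_\eps S(B_{2\eps})(S^f)^{-q-1}$, and they converge by Lemma~\ref{lem:mom}(1).

It remains to treat $\mathcal E_j$. The operator $v\cdot\nabla+\delta$ sends $\ln|x-z_k|$ to $\Re(v(x)v(z_k))$, sends $\ln\Im x$ to $|v(x)|^2$, and sends $\ln|x|$ to $\Re(v(x)/x)$. These are bounded on the support of $\chi$, the last one for $|x|\geq1$. Hence on that support
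\[
|v\cdot\nabla g_j+\delta g_j|\le C_\kappa\,g_j^{1-\kappa}\one_{g_j<1}.
\]
By H\"older's inequality,
\[
|\mathcal E_j|\le C\sum_{n=1,2}\E\big[S(\{g_j<1\})^{n\kappa}(S^f)^{-q-n\kappa}\big].
\]
For small $\kappa$, the variable inside is dominated by $YS^{n\kappa}$ if $q>0$, and by $S^{-q}$ if $q<0$. Both are integrable by (F2). The sets $\{g_j<1\}$ decrease to a finite set, so $\mathcal E_j\to0$.

All these limits are pointwise and locally bounded in the insertion points. They therefore hold in the sense of distributions.
\end{proof}

\section{The higher equations of motion}\label{sec:hem}

\subsection{Negligible terms}\label{sec:negl}
As $\eps\to0$, we have $\rho_0\to\ps{V_\beta(t)\V}$ by dominated convergence. By \eqref{eq:cs} and Lemma~\ref{lem:mom}(1), $J=O(\eps^\kappa)$. The same bound holds for the part of $I_2$ where $|y-t|\geq r_0$. So it suffices to show that $I_1+I_2$ is locally bounded, and to find its pointwise limit.

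For $\eps\le r\le r_0$, consider the part of $I_2$ where $y\in\An_r$ and $n_x,n_y$ are given. Call $n=n_x+n_y$ its \emph{degree}. By \eqref{eq:psi}, \eqref{eq:gir} and \eqref{eq:cs}, it is at most
\begin{equation}\label{eq:piece}
\frac C{\eps r}\,\E\big[S(\An_\eps)\,S^\chi(\An_\eps)^{n_x-1}S^\chi(\An_r)^{n_y}(S^\chi)^{-q-n}\big].
\end{equation}
The bulk part of $I_1$ obeys the same bound with $r=\eps$ and $n_x=n_y=1$, so we give it degree $2$.

For any $p\in[p_0,n]$, the variable in \eqref{eq:piece} is at most
\[
S(B_{2\eps})S(B_{2r})^{p-1}(S^\chi)^{-q-p}\le YS(B_{2\eps})S(B_{2r})^{p-1}.
\]
Apply Lemma~\ref{lem:mom}(2) and sum over $r=2^i\eps$. We find that the following terms are $O(\eps^\kappa\ln\frac1\eps)$:
\begin{itemize}
\item all terms of degree at least $2$, if $\beta=-\frac2\gamma$;
\item all terms of degree at least $3$, if $\beta=-\frac\gamma2$ and $\gamma<\sqrt2$.
\end{itemize}
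From now on $\mu_\xi$ means $\mu_L$ for $\xi<0$ and $\mu_R$ for $\xi>0$.

\subsection{The case $\beta=-\frac2\gamma$}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Only the boundary part of $I_1$ remains. On $\R$ we have $\sigma=v$, and $1+\frac\gamma{2\beta}=1-b$. So this part equals
\[
(1-b)\int_\R\theta'(|\xi|)\,\frac{\rho_1(t+\eps\xi)}{\eps|\xi|}\,\mu_\xi\,d\xi .
\]
Since $P_1(t+\eps\xi)=\eps|\xi|(P^*+o(1))$, Lemma~\ref{lem:merge} shows that it is bounded and converges to $(1-b)(\mu_L+\mu_R)P^*R^*$.
\end{proof}

\subsection{The case $\beta=-\frac\gamma2$ with $\gamma<\sqrt2$}
For $\beta=-\frac\gamma2$ we have $\frac\gamma{2\beta}=-1$, so the boundary part of $I_1$ vanishes. In the bulk, write $x=t+re^{i\varphi}$. Then
\[
v\cdot\nabla\chi=-\frac{\cos2\varphi}r\,\partial_r\chi,\qquad \sigma\,\partial_1\chi=-\frac{2\cos^2\varphi}r\,\partial_r\chi .
\]
Hence, for every $\gamma$,
\begin{equation}\label{eq:I1}
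I_1=-\mu\int_\H\frac{\partial_r\chi}r\,\rho_1(x)\,|dx|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Here $2b<1$. We have $P_1(t+\eps\xi)=(2\sin\varphi)^{-2b}(P^*+o(1))$, where $\varphi=\arg\xi$. By Lemma~\ref{lem:merge} and dominated convergence,
\[
I_1\longrightarrow-\mu P^*R^*\int_0^\pi(2\sin\varphi)^{-2b}d\varphi .
\]
In $I_2$, only the part with $x,y\in\R$ and $|y-t|\le r_0$ remains. There $\rho_2\le C|x-t|^b|y-t|^b|x-y|^{-2b}$. After rescaling by $\eps$, Lemma~\ref{lem:merge} and dominated convergence give
\[
I_2\longrightarrow P^*R^*\iint_{\R^2}\frac{\operatorname{sgn}\xi}{\xi'}\,\theta'(|\xi|)\theta(|\xi'|)\,\frac{|\xi\xi'|^b}{|\xi-\xi'|^{2b}}\,\mu_\xi\mu_{\xi'}\,d\xi d\xi' .
\]
The integral converges absolutely. Substitute $|\xi'|=u|\xi|$ and put $h(u)=\int_0^\infty\theta'(r)\theta(ur)dr$. The integral becomes
\[
\int_0^\infty h(u)\Big(\frac{\mu_L^2+\mu_R^2}{|1-u|^{2b}}-\frac{2\mu_L\mu_R}{(1+u)^{2b}}\Big)u^{b-1}du .
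\]
The measure against which $h$ is integrated is invariant under $u\mapsto1/u$. Integration by parts shows that $h(u)+h(1/u)=1$. So we may replace $h$ by $\one_{u<1}$.

Finally, let $B=\Gamma(b)\Gamma(1-2b)/\Gamma(1-b)$. Euler's beta integral and the reflection formula give
\[
\int_0^1\frac{u^{b-1}du}{(1-u)^{2b}}=B,\qquad\int_0^1\frac{u^{b-1}du}{(1+u)^{2b}}=\frac{\Gamma(b)^2}{2\Gamma(2b)}=B\cos\pi b,
\]
\[
\int_0^\pi\frac{d\varphi}{(2\sin\varphi)^{2b}}=\frac{\pi\Gamma(1-2b)}{\Gamma(1-b)^2}=B\sin\pi b .
\]
Adding the limits of $I_1$ and $I_2$ gives the stated constant.
\end{proof}

\section{The case $\beta=-\frac\gamma2$ with $\gamma>\sqrt2$}\label{sec:dual}

Throughout this section $\beta=-\frac\gamma2$ and $1<\omega<2$.

\subsection{A counterexample}\label{sec:counter}
\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Here $\mathbf s=\alpha-\frac\gamma4-Q$. It lies in $(-\frac2\gamma,-\frac\gamma2)$ and exceeds $\frac\alpha2-Q$, so the weights belong to $\mathcal A_{2,1}$. Also $-\mathbf s<2(Q-\alpha)$, so the weights of $F=\ps{V_\beta(t)V_\alpha(z)}$ are admissible.

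Since $\mu_\partial=0$, the expectation $R(t,z_1,z_2)=\E\Psi_q[\M]$ equals $\gamma^{-1}\Gamma(\frac q2)\E[\M(\H)^{-q/2}]$. It is continuous up to $z_1=z_2$. Indeed, on a ball of radius $r$ containing both points,
\[
w^2\le Cr^\kappa\sum_{i=1,2}|x-z_i|^{-\gamma\alpha-\kappa}.
\]
For small $\kappa$, (F2) shows that the mass of this ball has a moment of order $-\frac q2<1$ tending to $0$ with $r$. Outside the ball, dominated convergence applies.

Suppose that $\D'R=0$ for $z_1\ne z_2$. Use the variables $(t,z_1,h)$, where $z_2=z_1+\eta h$ and $h\neq0$. By \eqref{eq:v},
\[
\delta=v(z_1)\cdot\nabla_{z_1}+\big(v(z_1)v(z_2)h\big)\cdot\nabla_h .
\]
As $\eta\to0$, the coefficients of $\D'$ converge smoothly. The function $R$ converges locally uniformly to $R(t,z_1,z_1)$, which does not depend on $h$. The limiting equation says that $\D F=0$.

On the other hand, write $z-t=x+iy$. By (F3), $F=Cy^{\Delta_\beta-2\Delta_\alpha}|z-t|^{-2\Delta_\beta}$, and $C\ne0$. Direct differentiation gives
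\[
|z-t|^4\,\frac{\D F}F=\Delta_\beta\Big(\frac{4\Delta_\beta+2}b+3\Big)x^2-\Big(\Delta_\beta\Big(1+\frac2b\Big)+4\Delta_\alpha\Big)y^2 .
\]
Since $\Delta_\beta=-\frac12-\frac{3b}4$, the right-hand side equals $\big((Q-\alpha)^2-\frac{\gamma^2}{16}\big)y^2$. This is positive, which is a contradiction.
\end{proof}

\begin{remark}\label{rem:gap}
In the proof of \cite[Lemma 4.6]{Cer}, a remainder term is bounded by an integral over $x>\eps$. Its integrand contains $x-\eps$ to a power slightly smaller than $-\frac{\gamma^2}2+\frac12(\beta+2\gamma-Q)^2$. For $\beta=-\frac\gamma2$ this number is $\frac2{\gamma^2}-2$, which is less than $-1$ when $\gamma>\sqrt2$. So the bound is infinite. The region where the two additional insertions are very close is exactly the one that produces Theorem~\ref{thm:dual}.
\end{remark}

\subsection{A tail estimate}
Put $\phi(u)=\min(u^2,u^{p_0})$.

\begin{lemma}\label{lem:tail}
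Fix $K\ge2$. Let $\An=\{r\le|x-t|\le Kr\}\subset B_{2r_0}$ and $L=\M(\An\cap\R)$. For all $\lambda>0$,
\begin{equation}\label{eq:tail}
\E\big[YS(\An)^2\one_{L\le\lambda}\big]\le Cr^2\lambda^{2-\omega}.
\end{equation}
Consequently, for $\lambda>0$ and $0<\eta<1$,
\begin{gather}
\E\big[Y\phi(S(\An)/\lambda)\big]\le Cr^2\lambda^{-\omega},\label{eq:tail1}\\
\E\big[Y\phi(S(\An))\one_{\{L\le\eta\text{ or }S(\An)\ge1/\eta\}}\big]\le Cr^2\big(\eta^{2-\omega}+\eta^{\omega-p_0}\big).\label{eq:tail2}
\end{gather}
\end{lemma}
\begin{proof}
The last two bounds follow from \eqref{eq:tail} by splitting dyadically according to the value of $S(\An)\ge L$.

We first prove \eqref{eq:tail} without $Y$. On $\An$ the weight $w$ is comparable to $r^b$. So it suffices to show that
\begin{equation}\label{eq:tail0}
\E\big[(\sA(\An)+\sL(\An)^2)\one_{\sL(\An)\le\lambda}\big]\le Cr\lambda^{2-\omega}.
\end{equation}
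By Girsanov's theorem, the left-hand side is an integral over pairs $(x,x')$. Either $x\in\An\cap\H$ and $x'=\bar x$, or both points lie in $\An\cap\R$. With $h=|x-x'|$, the integrand is
\[
h^{-2b}\,\P\Big(\int_{\An\cap\R}|y-x|^{-2b}|y-x'|^{-2b}\,\sL(dy)\le\lambda\Big).
\]
The set $\An\cap\R$ contains an interval of length $e^{-u}=h/(2K)$ lying within distance $2h$ of both points. By scaling, its $\sL$-mass has the law of $e^{-(1+b)u+\sqrt{2b}W_u}\hat L$. Here $W$ is a standard Brownian motion and $\hat L$ is an independent copy of $\sL([0,1])$. Put $Z_u=(3b-1)u+\sqrt{2b}\,W_u$. The left-hand side of \eqref{eq:tail0} is then at most
\[
Cr\int_0^\infty e^{(2b-1)u}\,\P\big(e^{Z_u}\le C\lambda/\hat L\big)\,du .
\]
The process $e^{(2b-1)u-(2-\omega)Z_u}$ is a martingale. Under the measure $\hat\P$ that it defines, $Z$ has drift $1-b>0$, so its expected occupation density is at most $1/(1-b)$. The last integral therefore equals
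\[
\hat\E\int_0^\infty e^{(2-\omega)Z_u}\one_{e^{Z_u}\le C\lambda/\hat L}\,du\le C\lambda^{2-\omega}\,\E\hat L^{\omega-2}.
\]
This proves \eqref{eq:tail0}.

To insert $Y$, use the Markov property in $B_{4r_0}$. Write $X=X^0+H$, where $H$ is harmonic and $X^0$ is independent of $(H,Y)$. The variable $\Lambda=\exp(\frac\gamma2\sup_{B_{2r_0}}|H|)$ has all moments. Let $H'$ be an independent copy of $H$, and use primes for the quantities built from $H'$ and $X^0+H'$. Sizes for the two fields differ by a factor at most $\Lambda\Lambda'$. Choose $\Lambda_0$ with $\P(\Lambda'\le\Lambda_0)\ge\frac12$. Then
\[
\E\big[YS(\An)^2\one_{L\le\lambda}\big]\le2\,\E\big[Y(\Lambda\Lambda_0)^2S'(\An)^2\one_{L'\le\Lambda\Lambda_0\lambda}\big].
\]
The field $X^0+H'$ has the law of $X$ in $B_{4r_0}$ and is independent of $(Y,\Lambda)$. So the right-hand side is at most $C\,\E[Y\Lambda^{4-\omega}]r^2\lambda^{2-\omega}$.
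\end{proof}

\subsection{The contribution of a quantum disk}
Let $X^\perp$ be the lateral part of the Neumann free field on the strip $\R\times[0,\pi]$. Its law is invariant under horizontal translations. Let $(\mathcal B_\tau)_{\tau\ge0}$ and $(\mathcal B_{-\tau})_{\tau\ge0}$ be independent copies of $W_{2\tau}-(Q-\gamma)\tau$ conditioned to stay negative, independent of $X^\perp$. Let $\mathcal A$ and $\mathcal L$ be the total quantum area and boundary length of the field $\mathcal B+X^\perp$. Both are finite, and $\E\mathcal L<\infty$.

We use the following known law. Let $\mathsf g$ be a Gamma variable with shape $\omega$ and scale $1$. For bounded measurable $h$,
\begin{equation}\label{eq:QD}
\E\big[\mathcal L^{\omega-1}h(\mathcal A/\mathcal L^2)\big]=\frac{(2\pi)^{\omega-1}}{(1-b)\Gamma(1-b)^\omega}\,\E\Big[h\Big(\frac1{4\mathsf g\sin\pi b}\Big)\Big].
\end{equation}
The constant is the boundary reflection coefficient at weight $\gamma$ \cite{RVtail,RZ}. The inverse Gamma law is the area law of the quantum disk of unit boundary length. It was found in \cite{AG} up to its scale, which is fixed by \cite[Theorem 1.3]{ARS}.

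Define a measure $\sn$ on $(0,\infty)^2$ by
\begin{equation}\label{eq:n}
\int h\,d\sn=(\omega-1)\int_0^\infty u^{-\omega}\,\E\Big[\frac{h(u^2\mathcal A,u\mathcal L)}{u\mathcal L}\Big]du=C_\omega\int_0^\infty\E\Big[h\Big(\frac{\ell^2}{4\mathsf g\sin\pi b},\ell\Big)\Big]\frac{d\ell}{\ell^{1+\omega}},
\end{equation}
where $C_\omega=\omega(2\pi)^{\omega-1}\Gamma(1-b)^{-\omega}$. The second equality follows from \eqref{eq:QD}. In particular $\phi(\sqrt a+\ell)$ is $\sn$-integrable.

Fix $K\ge2$ and let $\An=\{\eps\le|x-t|\le K\eps\}$. Take the bulk and boundary parts of $\M|_\An$, and push them forward by $x\mapsto(x-t)/\eps$. This gives a pair $m_\eps$ of finite measures on a fixed compact half-annulus, which we equip with the weak topology. The size of such a pair $m$ is denoted by $S(m)$. Let $o_\eps$ be the pair of bulk and boundary masses of $\M$ outside $B_{K\eps}$. Let $o^*$ be the pair of total masses for $\ps{V_{\beta^*}(t)\V}$, where now $\beta^*=\beta+\frac4\gamma<Q$, and let $P^*$ be the corresponding prefactor.

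\begin{proposition}\label{prop:disk}
Let $\Theta(m,o)$ be continuous, with $|\Theta(m,o)|\le C\phi(S(m))(1+o_1^{-k})$ for some $k$. Then, as $\eps\to0$,
\[
\eps^{-2}P\,\E\Theta(m_\eps,o_\eps)\longrightarrow P^*\int_{\xi\in\R,\ 1<|\xi|<K}|\xi|\,d\xi\int\sn(da,d\ell)\ \E\,\Theta\big((\mu a\,\delta_\xi,\mu_\xi\ell\,\delta_\xi),o^*\big),
\]
where $\delta_\xi$ is the Dirac mass at $\xi$.
\end{proposition}
\begin{proof}
Let $L=\M(\An\cap\R)$. Use \eqref{eq:tail2} on the left and dominated convergence on the right. We may then assume that $|\Theta|\le Y$, and that $\Theta=0$ unless $L\ge\eta$ for some fixed $\eta>0$. Write $\Theta=L\cdot\Theta/L$ and apply Girsanov's theorem:
\[
\eps^{-2}\E\Theta=\int_{1<|\xi|<K}\mu_\xi\,\eps^{-1}w(x)\,\E^x[\Theta/L]\,d\xi,\qquad x=t+\eps\xi .
\]
Under $\E^x$ the field is shifted by $\frac\gamma2G(x,\cdot)$.

\smallskip
\emph{Step 1: decomposition at the maximum.} Let $D$ be the half-disc of radius $\varrho=2K\eps$ centred at $x$. It contains $B_{K\eps}$. Use the coordinates $y=x+\varrho e^{-\tau+i\varphi}$, $\tau>0$, in $D$. The shifted field splits into its semicircle averages and its lateral part $X^\perp$. As a result, $\M|_D$ is the measure $(\mu\lambda^2e^{\gamma Z}\sA^\perp,\ \mu_\partial\lambda e^{\frac\gamma2Z}\sL^\perp)$ multiplied by $(w(y)/w(x))^{n_y}$. Here $\sA^\perp$ and $\sL^\perp$ are the chaos measures of $X^\perp$, and
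\[
\lambda=w(x)\varrho^{1-b}e^{\frac\gamma2X_\varrho(x)},\qquad Z_\tau=W_{2\tau}-(Q-\gamma)\tau .
\]
The process $Z$ is independent of $X^\perp$ and of the field outside $D$. The average $X_\varrho(x)$ is independent of $X^\perp|_{\tau>0}$. The ratio $w(y)/w(x)$ is bounded on $D$, and is close to $1$ when $\tau$ is large.

The maximum of $Z$ is exponential with rate $Q-\gamma$. So, given $\lambda$, the variable $u=\lambda e^{\frac\gamma2\max Z}$ has density
\[
(\omega-1)\lambda^{\omega-1}u^{-\omega}\one_{u>\lambda}.
\]
By Williams' decomposition \cite{Wil}, in the form used in \cite{RVtail}, given $u$ and $\lambda$ we may write $\lambda e^{\frac\gamma2Z_\tau}=ue^{\frac\gamma2\mathcal B_{\tau-T}}$. Here $\mathcal B$ is independent of $X$, and $T$ is the last time at which $ue^{\frac\gamma2\mathcal B_{-T}}=\lambda$.

\smallskip
\emph{Step 2: change of measure.} We absorb $\lambda^{\omega-1}$ by Girsanov's theorem. Since $b(\omega-1)=1-b$, its expectation is $w(x)^{\omega-1}$. The resulting shift is constant on $D$. Its only effect there is to replace $\lambda$ by
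\[
\lambda'=w(x)\varrho^{b-1}e^{\frac\gamma2X_\varrho(x)} .
\]
Outside $D$, it raises the weight of the insertion at $x$ from $\gamma$ to $\gamma\omega=\frac4\gamma$. Denote by $\tilde\E$ the expectation after these substitutions, for fixed $u$ and $\xi$. Then
\begin{equation}\label{eq:loc}
\eps^{-2}P\,\E\Theta=\int_{1<|\xi|<K}\mu_\xi\,\frac{Pw(x)^\omega}\eps\,d\xi\int_0^\infty(\omega-1)u^{-\omega}\,\tilde\E\big[\one_{\lambda'<u}\Theta/L\big]\,du .
\end{equation}
Since $b\omega=1$, the factor $Pw(x)^\omega/\eps$ converges uniformly to $P^*|\xi|$.

\smallskip
\emph{Step 3: the limit.} The variable $\lambda'$ is of order $\eps^{2b-1}e^{\frac\gamma2X_\varrho(x)}$, and $2b>1$. So $\lambda'\to0$ and $T\to\infty$ in probability. Extend $X^\perp|_{\tau>0}$ to the whole strip using independent randomness. Its translate by $T$ is still a lateral field independent of $\mathcal B$. Together they define a pair $(\mathcal A,\mathcal L)$ with the law described above.

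These total masses are finite and their law does not depend on $\eps$. So the mass carried by $\{0<\tau\le T/2\}$ tends to $0$ in probability. The remaining mass lies within distance $\varrho e^{-T/2}=o(\eps)$ of $x$. Hence $m_\eps$ converges in law to $(\mu u^2\mathcal A\,\delta_\xi,\ \mu_\xi u\mathcal L\,\delta_\xi)$, and the mass of $D\setminus B_{K\eps}$ tends to $0$. Outside $D$, the weight is at most $Cw^*$ and converges pointwise to $w^*$, the weight defining $o^*$. So $o_\eps\to o^*$ in probability.

The pair $m_\eps$ is a function of $\mathcal B$ and of $X|_{B_{3K\eps}}$, while $o^*$ is a fixed function of $X$. The germ $\sigma$-field of $X$ at $t$ is trivial. By backward martingale convergence, $m_\eps$ and $o^*$ are asymptotically independent. As $|\Theta/L|\le Y/\eta$, the expectation in \eqref{eq:loc} converges.

Finally, $L\le Cu\mathcal L$, and $\Theta$ vanishes when $L<\eta$. So this expectation is at most
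\[
C\,\E[Y\min(1,u\mathcal L)]\le C\min(1,u^a)
\]
for any fixed $a\in(\omega-1,1)$. This is integrable against $u^{-\omega}du$. Dominated convergence and \eqref{eq:n} finish the proof.
\end{proof}

\subsection{The equation of motion}
\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By the first paragraph of Subsection~\ref{sec:negl}, we must find the limit of $I_1+I_2$.

Since $q+p_0>0$, the variable in \eqref{eq:piece} is at most $YS(\An_\eps)\phi(S(\An_r))/S(\An_r)$. The function $\phi(u)/u$ is increasing, so $u\phi(u')/u'\le\phi(u)+\phi(u')$. Apply this with $u=S(\An_\eps)/\lambda$ and $\lambda=(\eps/r)^{2b}$. By \eqref{eq:tail1}, the quantity \eqref{eq:piece} is at most
\[
\frac{C\lambda}{\eps r}\big(\eps^2\lambda^{-\omega}+r^2\big)\le C(\eps/r)^{2b-1}.
\]
So $I_1+I_2$ is locally bounded, and the part of $I_2$ where $K\eps\le|y-t|\le r_0$ is $O(K^{1-2b})$.

By \eqref{eq:gir}, the sum of $I_1$ and the part of $I_2$ where $|y-t|\le K\eps$ has the form $\eps^{-2}P\,\E\Theta(m_\eps,o_\eps)$. The function $\Theta$ is continuous and does not depend on $\eps$. The estimate leading to \eqref{eq:piece} shows that it satisfies the hypothesis of Proposition~\ref{prop:disk}.

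We evaluate $\Theta$ at $m=(a\delta_\xi,\ell\delta_\xi)$ with $\xi$ real. Write $\theta$ and $\theta'$ for their values at $|\xi|$, and evaluate each $\Psi$ at $(o_1+\theta^2a,\ o_2+\theta\ell)$. By \eqref{eq:I1} and the definition of $I_2$,
\begin{align*}
\Theta&=\frac{\theta\theta'}{|\xi|}\Big(-2a\Psi_{q+2}+\ell^2\Psi_{q+2}+4\theta a\ell\,\Psi_{q+3}+4\theta^2a^2\Psi_{q+4}\Big)\\
&=\frac{\theta\theta'}{|\xi|}\,\frac2\gamma\int_0^\infty u^{q-1}e^{-o_1u^2-o_2u}\,\partial_\theta^2\big(e^{-a\theta^2u^2-\ell\theta u}\big)\,du .
\end{align*}
For $c>0$, put
\[
\psi(c)=\int\big(e^{-\mu a-c\ell}-1+c\ell\big)\,d\sn .
\]
By \eqref{eq:n}, replacing $(a,\ell)$ by $(u^2a,u\ell)$ in an integrand multiplies its $\sn$-integral by $u^\omega$. Hence, for $\theta>0$,
\[
\int\partial_\theta^2\big(e^{-\mu a\theta^2u^2-\mu_\xi\ell\theta u}\big)\,d\sn=\omega(\omega-1)\theta^{\omega-2}u^\omega\psi(\mu_\xi).
\]
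The integral of the absolute value is at most $C\theta^{\omega-2}u^\omega$, and $q+\omega>0$. So Fubini's theorem applies, and the integral over $u$ gives $\Psi_{q+\omega}(o^*)$.

Now $P^*\E\Psi_{q+\omega}(o^*)=\ps{V_{\beta^*}(t)\V}$, and $\int_1^2\omega\theta^{\omega-1}\theta'\,dr=1$. Let $\eps\to0$ and then $K\to\infty$. We obtain
\[
\D\ps{V_\beta(t)\V}=(\omega-1)\big(\psi(\mu_L)+\psi(\mu_R)\big)\ps{V_{\beta^*}(t)\V}.
\]
The function $\psi$ is evaluated in Lemma~\ref{lem:psi}.
\end{proof}

\appendix
\section{Evaluation of an integral}

\begin{lemma}\label{lem:psi}
For $1<\omega<2$ and $0<\vartheta<\frac\pi2$,
\[
(\omega-1)\,\psi(\mu_*\cos\vartheta)=\frac{\Gamma(2-\omega)}\pi\Big(\frac{\pi\mu_*}{\Gamma(1-b)}\Big)^\omega\cos\omega\vartheta .
\]
\end{lemma}
\begin{proof}
Expanding in powers of $c$ gives
\[
\int_0^\infty\big(e^{-a\ell^2-c\ell}-1+c\ell\big)\frac{d\ell}{\ell^{1+\omega}}=\frac12\sum_{n\ge0}\frac{(-c)^n}{n!}\,\Gamma\Big(\frac{n-\omega}2\Big)a^{\frac{\omega-n}2}.
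\]
Take $a=\mu_*^2/(4\mathsf g)$, $c=\mu_*x$ and $x=\cos\vartheta$. Use $\E\mathsf g^{\frac{n-\omega}2}=\Gamma(\frac{n+\omega}2)/\Gamma(\omega)$. Then \eqref{eq:n} yields
\[
\psi(\mu_*x)=\frac{C_\omega(\mu_*/2)^\omega}{2\Gamma(\omega)}\sum_{n\ge0}\frac{(-2x)^n}{n!}\,\Gamma\Big(\frac{n-\omega}2\Big)\Gamma\Big(\frac{n+\omega}2\Big).
\]
The series converges absolutely for $|x|<1$. Its coefficients satisfy $(n+1)(n+2)c_{n+2}=(n^2-\omega^2)c_n$, as do the Taylor coefficients of $\cos(\omega\arccos x)$. The reflection formula gives
\[
c_0=-\frac{2\pi}{\omega\sin\frac{\pi\omega}2},\qquad c_1=-\frac{2\pi}{\cos\frac{\pi\omega}2}.
\]
So the sum equals $-\frac{4\pi}{\omega\sin\pi\omega}\cos\omega\vartheta=4\Gamma(\omega)\Gamma(-\omega)\cos\omega\vartheta$. Inserting the value of $C_\omega$ and using $\omega(\omega-1)\Gamma(-\omega)=\Gamma(2-\omega)$ gives the result.
\end{proof}

\end{document}
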